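\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Weps}{W_\varepsilon}
\newcommand{\mpr}{\mathcal{P}(\R)}
\newcommand{\mptr}{\mathcal{P}_2(\R)}
\newcommand{\rhoen}{\rho_\varepsilon^N}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}_\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Sharp bounds for the Morse particle approximation]{Sharp error bounds and the exact scaling threshold for the Morse particle approximation of the quadratic porous medium equation}
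\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional particle method of Di Francesco, Iorio and Schmidtchen, in which $N+1$ particles repel each other through a Morse potential of range $\eps$. We prove that the $2$-Wasserstein distance at time $t$ between the reconstructed density and the solution of the quadratic porous medium equation exceeds the initial distance by at most $3\eps+\sqrt{2t/(N\eps)}$. This holds for all $N$, $\eps$, $t$ and for measure initial data. We also determine the worst-case error, up to absolute constants, for all values of the three parameters. As $\eps\to0$, the method converges to the porous medium equation if and only if $N\eps\to+\infty$. Convergence was previously known, without a rate, for bounded data and $N\eps^3$ bounded from below. When $N\eps$ has a finite limit, we identify the limiting equation, which is non-degenerate. The proofs rest on a $1/t$ bound for the discrete entropy dissipation and on a duality inequality for the Morse energy.
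\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The approximation of the quadratic porous medium equation
\begin{equation}\label{eq:PME}
\partial_t\rho=\partial_x(\rho\,\partial_x\rho)
\end{equation}
by deterministic interacting particles is usually carried out in two stages. One first averages the pressure over a length $\eps>0$, which for the repulsive Morse potential gives
\begin{equation}\label{eq:nonlocal}
\partial_t\rho=\partial_x(\rho\,\Weps'\ast\rho),\qquad \Weps(x)=\frac1{2\eps}e^{-|x|/\eps}.
\end{equation}
One then discretises \eqref{eq:nonlocal}. For the second stage, Di Francesco, Iorio and Schmidtchen \cite{DIS} introduced the scheme
\begin{equation}\label{eq:scheme}
\dot x_i=\frac1N\sum_{k=0}^{N-1}\frac{\Weps(x_{k+1}-x_i)-\Weps(x_k-x_i)}{x_{k+1}-x_k},\qquad i=0,\dots,N,
\end{equation}
together with the reconstructed density
\begin{equation}\label{eq:density}
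\rhoen(x,t)=\sum_{i=0}^{N-1}R_i(t)\mathbf 1_{[x_i(t),x_{i+1}(t))}(x),\qquad R_i=\frac1{N(x_{i+1}-x_i)}.
\end{equation}
Their main result \cite[Theorem 5.1]{DIS} is the strong convergence of $\rho^N_{\eps_N}$ to the solution of \eqref{eq:PME}, provided that the initial datum is bounded with finite second moment, $\eps_N\to0$, and $\inf_NN\eps_N^3>0$. The proof is by compactness, and it leaves three questions open.
\begin{itemize}
\item[(i)] \textbf{Scaling.} How many particles are needed for a given range, and what does the scheme compute when there are too few?
\item[(ii)] \textbf{Initial data.} Both \eqref{eq:PME} and \eqref{eq:scheme} turn measures into bounded densities. Does the joint limit hold for measure data?
\item[(iii)] \textbf{Accuracy.} How large is the error for given $N$, $\eps$ and $t$?
\end{itemize}

Nonlocal particle approximations of \eqref{eq:PME} go back to Oelschl\"ager \cite{Oel} and to Lions and Mas-Gallic \cite{LMG}; see \cite{CCP} for the later blob methods. For point particles on the line, the ratio between range and spacing is known to select the limit: \eqref{eq:PME} appears when it diverges, and another local equation when it is of order one, see \cite{Oel,vMM}. These results do not cover \eqref{eq:scheme}, whose forces are difference quotients and which is not given as a Euclidean gradient flow of a pair energy. The condition $N\eps^d\to+\infty$ also appears in the recent analysis of implicit particle methods in \cite{DGW}. For a particle approximation of the heat equation on the circle, with smooth positive data, an error of order $\eps^2+(N\eps)^{-1/2}$ is proved in \cite{ABPR}. For a nearest neighbour scheme, which has no parameter $\eps$, Di Francesco and Matthes \cite{DM} obtained a discrete Aronson--B\'enilan estimate and convergence for $L^1$ data.

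Rates are known for the passage from \eqref{eq:nonlocal} to \eqref{eq:PME}. The order $\sqrt\eps$ in the $2$-Wasserstein distance $d_2$ is due to Amassad and Zhou \cite{AZ}, and a short proof for the Morse kernel is given in \cite{CEFS}. Carrillo, Gwiazda and Skrzeczkowski \cite{CGS} improved the order to $\eps$, for a class of kernels that are convex on the half-line, by means of Aronson--B\'enilan type estimates.

\medskip
We answer the three questions above as follows.
\begin{enumerate}
\item \textbf{A sharp error bound for arbitrary data.} Theorem \ref{thm:main} states that
\begin{equation}\label{eq:intro}
d_2\big(\rhoen(t),\rho(t)\big)\le d_2\big(\rhoen(0),\rho(0)\big)+3\eps+\sqrt{\frac{2t}{N\eps}}
\end{equation}
for all $N$, $\eps$, $t$, all initial configurations, and all initial probability measures with finite second moment. By Theorem \ref{thm:optimal}, the largest error that the scheme can produce from exact initial data is comparable to $\min\{\eps,t^{1/3}\}+\sqrt{t/(N\eps)}$.
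\item \textbf{The exact threshold.} Let $\eps_N\to0$. For every initial probability measure, the scheme converges to the solution of \eqref{eq:PME} if and only if $N\eps_N\to+\infty$. The convergence then holds in $L^p(\R)$, $p<\infty$, at every positive time (Theorem \ref{thm:threshold}).
\item \textbf{The limit at and below the threshold.} If $N\eps_N\to\lambda\in(0,+\infty)$, the limit solves
\[
\partial_t\rho=\partial_x\Big(\frac1{2\lambda}\coth\Big(\frac1{2\lambda\rho}\Big)\partial_x\rho\Big).
\]
If $N\eps_N\to0$, one obtains the heat equation on the time scale $N\eps_N$ (Theorem \ref{thm:critical}).
\end{enumerate}
Letting $N\to+\infty$, we also sharpen the continuum result of \cite{CGS} in the case of the Morse kernel. The distance between the solutions of \eqref{eq:PME} and \eqref{eq:nonlocal} is at most $3\eps$ for all times and all measure data with finite second moment. For $BV$ data it is $O(\eps^{3/2}|\log\eps|^{1/2})$ on bounded time intervals (Corollary \ref{cor:continuum}).

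The proof of \eqref{eq:intro} has two new ingredients. The first is that the entropy dissipation $D$ of the scheme satisfies $\dot D\le-D^2$. The second is an explicit duality inequality, which bounds the error due to nonlocality by a functional of the solution of \eqref{eq:PME} alone. Several other ideas are borrowed. The discrete entropy identity is from \cite{DIS}, and the convexity of one-dimensional repulsive energies is from \cite{CFP}. Measuring the defect of a curve by a duality gap is in the spirit of Brezis and Ekeland \cite{BE}. Estimating a Wasserstein distance by a velocity residual, and using the Aronson--B\'enilan estimate for the nonlocal-to-local rate, both appear in \cite{CGS}.

The material is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation and the notion of solution. Two standard proofs are deferred to Appendix \ref{app}.
\item Section \ref{sec:scheme} contains the dissipation estimate, and Section \ref{sec:many} uses it to compare \eqref{eq:scheme} with \eqref{eq:nonlocal}.
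\item Section \ref{sec:joint} proves \eqref{eq:intro} and its optimality.
\item Section \ref{sec:threshold} treats the threshold and the regimes in which $N\eps$ stays bounded.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Wasserstein distances and the Morse energy}

Let $\mpr$ be the set of probability measures on $\R$, and $\mptr$ the subset of those with finite second moment. We write $\|\cdot\|_p$ for $L^p$ norms and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(0,1)$. If $F_\mu$ is the distribution function of $\mu\in\mpr$ and $X_\mu$ its quantile function, then
\[
d_p(\mu,\nu)=\|X_\mu-X_\nu\|_{L^p(0,1)}\in[0,+\infty],\qquad d_1(\mu,\nu)=\|F_\mu-F_\nu\|_{L^1(\R)}.
\]
These distances are lower semicontinuous under narrow convergence.

The Morse potential satisfies
\begin{equation}\label{eq:elliptic}
\Weps-\eps^2\Weps''=\delta_0,\qquad \eps|\Weps'|=\Weps\le\frac1{2\eps}\quad\text{a.e.},\qquad \int_\R|x|\Weps\,dx=\eps .
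\end{equation}
For a strictly increasing $X\in L^2(0,1)$, set
\[
E_\eps[X]=\iint_{\zeta<z}\Weps(X(z)-X(\zeta))\,d\zeta\,dz,\qquad
\cV[X](z)=-\int_0^1\Weps'(X(z)-X(\zeta))\,d\zeta .
\]
Thus $E_\eps[X_\mu]=\frac12\int\Weps\ast\mu\,d\mu$. The function $\Weps$ is convex on $(0,+\infty)$. Integrating its tangent line inequality over $\{\zeta<z\}$ gives, for strictly increasing $X,Y\in L^2(0,1)$,
\begin{equation}\label{eq:convex}
\langle\cV[X],X-Y\rangle\le E_\eps[Y]-E_\eps[X].
\end{equation}

\subsection{Weak solutions of the local equations}

Let $\Phi:[0,+\infty)\to[0,+\infty)$ be non-decreasing and locally Lipschitz, with $\Phi(0)=0$. Equation \eqref{eq:PME} corresponds to $\Phi(r)=r^2/2$ below.

\begin{defn}\label{def:weak}
A \emph{weak solution} of $\partial_t\rho=\partial_{xx}\Phi(\rho)$ with datum $\orho\in\mpr$ is a narrowly continuous curve $(\rho(t))_{t>0}$ of probability densities which is bounded on $\R\times[t_0,t_1]$ whenever $0<t_0<t_1$, solves the equation in $\mathcal D'(\R\times(0,+\infty))$, and satisfies $d_2(\rho(t),\orho)\to0$ as $t\searrow0$.
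\end{defn}

\begin{lem}[Uniqueness]\label{lem:unique}
There is at most one weak solution with a given datum.
\end{lem}

The proof is in Appendix \ref{app}.

\subsection{The porous medium equation}

We call a datum \emph{regular} if it is a bounded, continuous, strictly positive and integrable function. We use the following classical facts, see \cite{AB} and \cite[Chapter 9]{Vaz}. For a regular datum, \eqref{eq:PME} has a solution in $C([0,+\infty);L^1(\R))$ which is smooth and positive for $t>0$ and conserves mass. The solution map preserves order and is an $L^1$ contraction. Finally, the Aronson--B\'enilan estimate holds:
\begin{equation}\label{eq:AB}
\partial_{xx}\rho\ge-\frac1{3t}.
\end{equation}

\begin{lem}[Semiconvex functions]\label{lem:semiconvex}
Let $0\le f\in C^2(\R)\cap L^1(\R)$ satisfy $f''\ge-K$ with $K>0$. Then $f$ vanishes at infinity and $\|f'\|_\infty^2\le2K\|f\|_\infty$. If $\beta$ is non-decreasing and locally Lipschitz on $[0,+\infty)$ and $\beta(0)=0$, then
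\begin{equation}\label{eq:beta}
\int_\R\beta'(f)|f'|^2\,dx\le K\int_\R\beta(f)\,dx .
\end{equation}
\end{lem}

\begin{proof}
We have $f(x+h)\ge f(x)+hf'(x)-Kh^2/2$. Hence $f(x)\ge\delta$ forces $f\ge\delta/2$ on an interval of length $\sqrt{\delta/K}$ with endpoint $x$. Since $f\in L^1$, it vanishes at infinity. The choice $h=f'(x)/K$ gives the bound on $f'$. For \eqref{eq:beta}, integrate by parts on $[-L,L]$ and let $L\to+\infty$; the boundary terms $\beta(f)f'$ tend to zero.
\end{proof}

Every probability density $f\in H^1(\R)$ satisfies $2\|f\|_\infty^{3/2}\le\frac32\int f^{1/2}|f'|\le\frac32\|f'\|_2$, so that
\begin{equation}\label{eq:GN}
\|f\|_\infty\le\|f'\|_2^{2/3}.
\end{equation}

\begin{prop}\label{prop:PME}
For every $\orho\in\mpr$, equation \eqref{eq:PME} has a unique weak solution $\rho(t)=\cS_t\orho$. Setting $\rho(0)=\orho$, we have for $0\le s<t$
\begin{equation}\label{eq:PMEbounds}
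\|\partial_x\rho(t)\|_2^2\le\frac1{3t},\qquad\|\rho(t)\|_\infty\le t^{-1/3},\qquad d_2(\rho(t),\rho(s))\le\sqrt3\,(t^{1/3}-s^{1/3}).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] If $\orho$ is regular, the quantile function $Y(\cdot,t)$ of $\rho(t)$ is smooth on $(0,1)\times(0,+\infty)$, and $\partial_tY=-\partial_x\rho(Y,t)$.
\item[(b)] If $\orho_n\to\orho$ narrowly, then $\cS_t\orho_n\to\cS_t\orho$ narrowly for all $t>0$.
\item[(c)] $\cS_t\delta_0$ is the Barenblatt profile $B_t(x)=\frac1{6t}\big((9t/2)^{2/3}-x^2\big)_+$. If $\orho\ge\alpha\delta_y$ with $\alpha>0$, then $\cS_t\orho\ge\alpha B_{\alpha t}(\cdot-y)$.
\end{itemize}
\end{prop}

These facts are well known, and $\cS_t\orho$ is the usual solution with a measure as datum \cite{Vaz}. A short derivation with the stated constants is given in Appendix \ref{app}.

\section{The particle scheme: structure and dissipation estimate}\label{sec:scheme}

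\subsection{Setting}\label{subsec:setting}

Fix $N\ge1$, $\eps>0$ and an \emph{initial configuration} $\overline x_0\le\dots\le\overline x_N$. To $x\in\R^{N+1}$ we associate the continuous function $X$ on $[0,1]$ which is affine on each $[i/N,(i+1)/N]$ and satisfies $X(i/N)=x_i$. For strictly ordered particles, $X$ is the quantile function of \eqref{eq:density}, and \eqref{eq:scheme} reads
\begin{equation}\label{eq:lipschitz}
\dot x_i=\cV[X](i/N)=\frac{2i-N}{2N\eps^2}-\int_0^1A_\eps(x_i-X(\zeta))\,d\zeta,\qquad A_\eps=\Weps'+\frac{\mathrm{sign}}{2\eps^2}.
\end{equation}
The function $A_\eps$ is Lipschitz with constant $1/(2\eps^3)$, so the last expression defines a globally Lipschitz vector field on $\R^{N+1}$. Along its flow, the gaps $\ell_i=x_{i+1}-x_i$ satisfy $\dot\ell_i\ge\frac1{N\eps^2}-\frac{|\ell_i|}{2\eps^3}$, and so they are positive for $t>0$. Hence \eqref{eq:scheme} has exactly one solution which starts from $\overline x$ and is strictly ordered for $t>0$. It is the solution of \cite[Theorem 3.1]{DIS}.

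We denote by $\orho^N=\rhoen(0)$ the measure with quantile function $X(\cdot,0)$, which may have atoms. Since $|\dot x_i|\le\|\Weps'\|_\infty$,
\begin{equation}\label{eq:speed}
d_2(\rhoen(t),\orho^N)\le\frac t{2\eps^2}.
\end{equation}

For $t>0$ we set
\[
u=\Weps\ast\rhoen,\qquad v=-\partial_xu,\qquad w=\partial_xv,\qquad v_i=v(x_i)=\dot x_i .
\]
These functions decay exponentially at infinity, and $u$ and $v$ are Lipschitz in $x$. By \eqref{eq:elliptic},
\begin{equation}\label{eq:uvw}
\eps^2w=\rhoen-u,\qquad\eps|v|\le u,\qquad \eps^2\partial_xw=v\quad\text{away from the particles}.
\end{equation}
Let $\tilde v$ be the piecewise affine interpolation of the values $v_i$ at the points $x_i$. Then $\partial_tX=\tilde v\circ X$, whereas $\cV[X]=v\circ X$. As in \cite[Corollary 3.2]{DIS}, the entropy dissipation is
\begin{equation}\label{eq:D}
D=-\frac d{dt}\int_\R\rhoen\log\rhoen\,dx=\frac1N\sum_{i=0}^{N-1}\frac{\dot\ell_i}{\ell_i}=\sum_{i=0}^{N-1}R_i\dot\ell_i=\int_\R\rhoen w\,dx .
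\end{equation}

\subsection{A nearest neighbour form of the scheme}

For $0\le i\le N-1$, define
\[
a_i=\frac{\ell_i}{2\eps}=\frac1{2N\eps R_i},\qquad\tau_i=\tanh a_i,\qquad P_i=R_i-\frac{\eps\dot\ell_i}{\sinh2a_i},
\]
\[
b_i=\frac{v_{i+1}+v_i}2,\qquad c_i=\frac{v_{i+1}-v_i}2=\frac{\dot\ell_i}2 .
\]
For $i\in\{-1,N\}$, set $R_i=P_i=0$ and $\tau_i=1$. Finally, let $m_i=\eps(\tau_{i-1}+\tau_i)$ for $0\le i\le N$. By \eqref{eq:uvw}, on the cell $(x_i,x_{i+1})$ we have
\begin{equation}\label{eq:cell}
v=b_i\frac{\cosh y}{\cosh a_i}+c_i\frac{\sinh y}{\sinh a_i},\qquad
\eps w=b_i\frac{\sinh y}{\cosh a_i}+c_i\frac{\cosh y}{\sinh a_i},
\end{equation}
where $y=\eps^{-1}\big(x-\frac{x_i+x_{i+1}}2\big)\in(-a_i,a_i)$.

\begin{lem}\label{lem:structure}
For $t>0$ and $0\le i\le N$, we have $P_i\ge0$ and
\begin{equation}\label{eq:NN}
m_iv_i=P_{i-1}-P_i .
\end{equation}
Moreover,
\begin{equation}\label{eq:Dforms}
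D=\int_\R(v^2+\eps^2w^2)\,dx=\sum_{i=0}^Nm_iv_i^2+\frac1\eps\sum_{i=0}^{N-1}(R_i-P_i)^2\sinh2a_i .
\end{equation}
\end{lem}

\begin{proof}
Evaluate $u=R_i-\eps^2w$ at $y=\mp a_i$, and use $\coth a-\tanh a=2/\sinh2a$. This gives
\[
u(x_i)=P_i+\eps\tau_iv_i,\qquad u(x_{i+1})=P_i-\eps\tau_iv_{i+1}.
\]
Since $u=\eps v$ on $[x_N,+\infty)$ and $u=-\eps v$ on $(-\infty,x_0]$, the first identity also holds for $i=N$ and the second for $i=-1$. Comparing the two expressions for $u(x_i)$ gives \eqref{eq:NN}, and $\eps|v|\le u$ gives $P_i\ge0$.

Next, $D=\int(u+\eps^2w)w$ and $\int uw=\int v^2$, which proves the first equality in \eqref{eq:Dforms}. For the second, write $D=\sum P_i(v_{i+1}-v_i)+\sum(R_i-P_i)\dot\ell_i$, sum the first term by parts, and use \eqref{eq:NN}.
\end{proof}

\subsection{Decay of the dissipation and smoothing effect}

\begin{prop}[Dissipation estimate]\label{prop:D}
For every initial configuration and all $t>0$,
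\[
\dot D\le-D^2\qquad\text{and}\qquad D(t)\le\frac1t .
\]
\end{prop}

\begin{proof}
The curves $\eps^{-1}x_i(\eps^3t)$ solve \eqref{eq:scheme} with $\eps=1$, and both claims are invariant under this scaling. We therefore take $\eps=1$ and write $\mu=\rhoen=u+w$. Set
\[
J=\sum_{i=0}^{N-1}R_i\frac{\dot\ell_i^{\,2}}{\ell_i}=\frac1N\sum_{i=0}^{N-1}\Big(\frac{\dot\ell_i}{\ell_i}\Big)^2\ge D^2 .
\]
It suffices to prove $\dot D\le-J$. Indeed, $D>0$ by \eqref{eq:Dforms}, so this gives $\frac d{dt}D^{-1}\ge1$ on $(0,+\infty)$.

\smallskip\noindent
\underline{Step 1 -- An identity for $\dot D$:} We have $D=\int\mu^2-\int\mu u$, and
\[
\frac d{dt}\int\mu^2=-\sum_iR_i^2\dot\ell_i=-\int\mu^2w,\qquad
\frac d{dt}\int\mu u=2\frac d{dt}E_1[X]=-2\int\mu v\tilde v .
\]
Since $\int_\R v^2w=0$, we get $2\int\mu v^2=2\int uv^2=-\int v\,\partial_x(u^2)=\int u^2w$. On each cell, $v=\partial_xw$ and $\tilde v-v$ vanishes at the endpoints. Therefore
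\[
\int_{x_i}^{x_{i+1}}v(\tilde v-v)\,dx=\int_{x_i}^{x_{i+1}}w\Big(w-\frac{\dot\ell_i}{\ell_i}\Big)dx=\int_{x_i}^{x_{i+1}}w^2\,dx-\frac{\dot\ell_i^{\,2}}{\ell_i}.
\]
Using $u^2-\mu^2=w^2-2\mu w$, we arrive at
\[
\dot D=\int(u^2-\mu^2)w+2\int\mu w^2-2J=\int_\R w^3\,dx-2J .
\]
It remains to show that $\int w^3\le J$.

\smallskip\noindent
\underline{Step 2 -- Splitting of the cubic term:} We have $\int w^3=\int w(w^2-v^2)$. The function $w^2-v^2$ vanishes outside $[x_0,x_N]$. By \eqref{eq:cell}, it equals the constant $c_i^2/\sinh^2a_i-b_i^2/\cosh^2a_i$ on the $i$-th cell, where $w$ has integral $2c_i$. Since $v_{i+1}^3-v_i^3=6b_i^2c_i+2c_i^3$, we obtain $\int w^3=I_1-\frac13I_2$ with
\[
I_1=\sum_{i=0}^{N-1}\frac{2c_i^3}{\sinh^2a_i}\Big(1+\frac{\tau_i^2}3\Big),\qquad
I_2=\sum_{i=0}^{N-1}\frac{v_{i+1}^3-v_i^3}{\cosh^2a_i}.
\]

\smallskip\noindent
\underline{Step 3 -- $I_1\le J$:} By \eqref{eq:cell}, $c_i/\tau_i$ is the mean of the two boundary values of $w$ on the $i$-th cell. There $w=R_i-u\le R_i$, so $c_i\le R_i\tau_i$. Also $\sinh2a_i\ge2a_i(1+\frac23a_i^2)\ge\ell_i(1+\frac13\tau_i^2)$. Hence
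\[
I_1\le\sum_i\frac{4R_ic_i^2}{\sinh2a_i}\Big(1+\frac{\tau_i^2}3\Big)\le\sum_i\frac{4R_ic_i^2}{\ell_i}=J .
\]

\smallskip\noindent
\underline{Step 4 -- $I_2\ge0$:} The function $\chi(r)=\cosh^{-2}\big(\frac1{2Nr}\big)$, with $\chi(0)=0$, is increasing on $[0,+\infty)$, and $\chi(R_i)=\cosh^{-2}a_i$. Both $R_i-P_i$ and $v_{i+1}^3-v_i^3$ have the sign of $\dot\ell_i$. Thus
\[
I_2\ge\sum_{i=0}^{N-1}\chi(P_i)(v_{i+1}^3-v_i^3)=\sum_{i=0}^N\big(\chi(P_{i-1})-\chi(P_i)\big)v_i^3 .
\]
By \eqref{eq:NN}, every term of the last sum is non-negative.
\end{proof}

In contrast with \cite[Proposition 3.1]{DIS}, the next bounds do not degenerate as $\eps\searrow0$.

\begin{cor}[Smoothing effect]\label{cor:smoothing}
For every initial configuration and all $t>0$,
\[
\|\partial_xu(t)\|_2^2+\frac1{\eps^2}\|\rhoen(t)-u(t)\|_2^2\le\frac1t,\qquad\|\rhoen(t)\|_\infty\le t^{-1/3}+\frac{\eps^2}t .
\]
\end{cor}

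\begin{proof}
The first bound is $D\le1/t$. By \eqref{eq:GN}, it gives $u\le t^{-1/3}$. Integrating $\eps^2w=R_i-u$ over the $i$-th cell, we find that $h=1/R_i=N\ell_i$ satisfies $\eps^2\dot h\ge1-t^{-1/3}h$. The function $\underline h=t/(t^{2/3}+\eps^2)$ satisfies the reverse inequality, and $\underline h(0)=0$. Gr\"onwall's lemma gives $h\ge\underline h$.
\end{proof}

\section{A rate for the many-particle limit at fixed range}\label{sec:many}

The quantile function of the scheme solves the Lagrangian form of \eqref{eq:nonlocal} up to the residual $r=\partial_tX-\cV[X]=(\tilde v-v)\circ X$.

\begin{lem}[Residual estimate]\label{lem:residual}
We have $\|r\|_2^2\le D/(2N\eps)$. Consequently,
\[
\int_0^t\|r(s)\|_2\,ds\le\sqrt{\frac{2t}{N\eps}} .
\]
\end{lem}

\begin{proof}
By \eqref{eq:cell}, on the $i$-th cell
\[
\tilde v-v=b_i\Big(1-\frac{\cosh y}{\cosh a_i}\Big)+c_i\Big(\frac y{a_i}-\frac{\sinh y}{\sinh a_i}\Big).
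\]
For $0\le y\le a$ we have $0\le\frac ya-\frac{\sinh y}{\sinh a}\le1-\frac a{\sinh a}\le1-\frac1{\cosh a}$. So the square of each bracket is at most $(1-1/\cosh a_i)^2\le\tau_i^2\le\tau_i$. The first bracket is even in $y$ and the second is odd. Hence
\[
\|r\|_2^2\le\frac1N\sum_{i=0}^{N-1}\tau_i(b_i^2+c_i^2)=\frac1{2N}\sum_{i=0}^{N-1}\tau_i(v_i^2+v_{i+1}^2)\le\frac1{2N\eps}\sum_{i=0}^Nm_iv_i^2 .
\]
We conclude by \eqref{eq:Dforms} and Proposition \ref{prop:D}.
\end{proof}

By \cite[Theorem 2.3]{DIS}, for $\orho\in\mptr$ equation \eqref{eq:nonlocal} has a unique gradient flow solution $\rho_\eps$. Its quantile function $Z$ is a Lipschitz curve in $L^2(0,1)$, is strictly increasing in $z$ for $t>0$, and solves $\partial_tZ=\cV[Z]$.

\begin{thm}[Many-particle limit]\label{thm:many}
For every initial configuration, every $\orho\in\mptr$ and all $t\ge0$,
\[
d_2(\rhoen(t),\rho_\eps(t))\le d_2(\orho^N,\orho)+\sqrt{\frac{2t}{N\eps}} .
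\]
\end{thm}

\begin{proof}
Adding \eqref{eq:convex} for the pairs $(X,Z)$ and $(Z,X)$ gives $\langle\cV[X]-\cV[Z],X-Z\rangle\le0$. Hence $\frac d{dt}\|X-Z\|_2\le\|r\|_2$ for a.e.\ $t$, and Lemma \ref{lem:residual} applies.
\end{proof}

\section{The joint limit: a sharp error bound}\label{sec:joint}

We now state our main result.

\begin{thm}[Error bound]\label{thm:main}
Let $N\ge1$, $\eps>0$ and $\orho\in\mptr$, and let the initial configuration be arbitrary. Then, for all $t\ge0$,
\begin{equation}\label{eq:main}
d_2\big(\rhoen(t),\cS_t\orho\big)\le d_2(\orho^N,\orho)+3\eps+\sqrt{\frac{2t}{N\eps}} .
\end{equation}
If $\orho$ has a density in $BV(\R)$ with total variation at most $V$, the term $3\eps$ may be replaced by
\begin{equation}\label{eq:BV}
\eps^{3/2}\Big[2V\big(1+\log_+(Vt/\eps^2)\big)\Big]^{1/2}.
\end{equation}
\end{thm}

The proof has three steps.
\begin{itemize}
\item We bound the growth of the squared distance by the residual $r$ and by a functional $\cG_\eps$ of the solution of \eqref{eq:PME}.
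\item We estimate $\cG_\eps$ on semiconvex functions by an expression without derivatives.
\item We integrate that expression along the trajectories of \eqref{eq:PME}, on which $t\rho$ is increasing.
\end{itemize}

\subsection{A duality inequality}

Let $\Lambda(q)=\sup_{\theta\in\R}(q\theta-\cosh\theta+1)$. This function is even. Since $\cosh\theta-1\ge\frac{\theta^2}2+\frac{\theta^4}{24}\ge\frac{|\theta|^3}4$, it satisfies
\begin{equation}\label{eq:Lambda}
0\le\Lambda(q)\le\min\big\{\tfrac12q^2,\ |q|^{3/2}\big\}.
\end{equation}
For positive $f\in H^1(\R)$, define
\[
\cG_\eps[f]=\int_\R f^2\Lambda\Big(\frac{\eps f'}f\Big)dx-\frac14\iint_{\R^2}\Weps(x-y)\big(f(x)-f(y)\big)^2dx\,dy .
\]

\begin{lem}[Duality inequality]\label{lem:dual}
Let $X$ be Lipschitz and strictly increasing on $[0,1]$. Let $\rho\in\mptr$ be a positive $C^2$ density with $\rho''$ bounded from below, and let $Y$ be its quantile function. Then
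\[
\langle\cV[X]+\rho'\circ Y,\ X-Y\rangle\le\cG_\eps[\rho].
\]
\end{lem}

\begin{proof}
Set $\sigma=\rho\circ Y$, so that $\sigma\sigma'=\rho'\circ Y$. By Lemma \ref{lem:semiconvex}, $\rho\in H^1(\R)$, and $\sigma^2$ is Lipschitz on $[0,1]$ and vanishes at both endpoints. Integration by parts gives
\[
\langle\rho'\circ Y,X\rangle=-\frac12\int_0^1\sigma^2X'\,dz,\qquad
\langle\rho'\circ Y,Y\rangle=\int_\R x\rho\rho'\,dx=-\frac12\int_\R\rho^2\,dx .
\]
Together with \eqref{eq:convex}, this yields
\begin{equation}\label{eq:dual1}
\langle\cV[X]+\rho'\circ Y,X-Y\rangle\le E_\eps[Y]+\frac12\int_\R\rho^2\,dx-\Big(E_\eps[X]+\frac12\int_0^1\sigma^2X'\,dz\Big).
\end{equation}

We bound the last bracket from below, independently of $X$. Define
\[
u_-(z)=\frac1\eps\int_0^ze^{(X(\zeta)-X(z))/\eps}d\zeta,\qquad u_+(z)=\frac1\eps\int_z^1e^{(X(z)-X(\zeta))/\eps}d\zeta,
\]
and write $u_-=\gamma e^{\theta}$ and $u_+=\gamma e^{-\theta}$ with $\gamma>0$. We have $E_\eps[X]=\frac14\int_0^1(u_-+u_+)\,dz$, and
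\[
\eps(\log u_-)'=\frac1{u_-}-X',\qquad\eps(\log u_+)'=X'-\frac1{u_+}.
\]
It follows that
\[
E_\eps[X]=\frac12\int_0^1\gamma\cosh\theta\,dz,\qquad X'=\frac{\cosh\theta}\gamma-\eps\theta' .
\]
As $X$ is bounded, $u_-$ is comparable to $z$ and $u_+$ to $1-z$. So $\sigma^2\theta'$ is bounded, $\theta$ is integrable, and $\sigma^2\theta$ vanishes at both endpoints. Using $\gamma+\sigma^2/\gamma\ge2\sigma$ and integrating by parts, we get
\begin{align*}
E_\eps[X]+\frac12\int_0^1\sigma^2X'\,dz
&=\frac12\int_0^1\Big(\gamma+\frac{\sigma^2}\gamma\Big)\cosh\theta\,dz-\frac\eps2\int_0^1\sigma^2\theta'\,dz\\
&\ge\int_0^1\sigma\big(\cosh\theta+\eps\sigma'\theta\big)\,dz\\
&\ge\int_0^1\sigma\big(1-\Lambda(\eps\sigma')\big)\,dz=\int_\R\rho^2\Big(1-\Lambda\Big(\frac{\eps\rho'}\rho\Big)\Big)dx .
\end{align*}
Insert this in \eqref{eq:dual1}, and note that $E_\eps[Y]-\frac12\int\rho^2=-\frac14\iint\Weps(x-y)(\rho(x)-\rho(y))^2$.
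\end{proof}

\subsection{Estimates on the duality gap}

For $k\in H^1(\R)$, set
\[
\cQ_\eps[k]=\frac{\eps^2}2\int_\R|k'|^2dx-\frac14\iint_{\R^2}\Weps(x-y)\big(k(x)-k(y)\big)^2dx\,dy .
\]
By \eqref{eq:Lambda}, we have $\cG_\eps\le\cQ_\eps$ on positive functions.

\begin{lem}\label{lem:Q}
If $k\in H^1(\R)$, $k'\in L^1(\R)$, and $k''\ge-K$ in the sense of distributions, then $\cQ_\eps[k]\le2K\eps^3\|k'\|_1$.
\end{lem}

\begin{proof}
Write $\Delta_hf=f(\cdot+h)-f$. By \eqref{eq:elliptic}, the term subtracted in $\cQ_\eps$ equals $\frac12\int k(k-\Weps\ast k)=\frac{\eps^2}2\int k'\,\Weps\ast k'$. Hence
\[
\cQ_\eps[k]=\frac{\eps^2}4\int_\R\Weps(h)\|\Delta_hk'\|_2^2\,dh .
\]
The increasing function $\psi(a)=a|a|$ satisfies $\frac12(a-b)^2\le|\psi(a)-\psi(b)|\le(|a|+|b|)|a-b|$. For $h>0$ we have $\Delta_hk'\ge-Kh$ a.e., and $\Delta_h\psi(k')$ has integral zero. Therefore
\[
\|\Delta_hk'\|_2^2\le2\int|\Delta_h\psi(k')|=4\int\big(\Delta_h\psi(k')\big)_-\le8Kh\|k'\|_1 .
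\]
The left-hand side is even in $h$, and $\int|h|\Weps\,dh=\eps$.
\end{proof}

We introduce the weight
\[
g(s)=\begin{cases}s^{1/4}&\text{if }0<s\le1,\\3s^{-1/2}-s^{-1}&\text{if }s>1,\end{cases}
\qquad\text{which satisfies}\qquad\int_0^\infty g(s)\frac{ds}s=9 .
\]

\begin{lem}\label{lem:static}
If $f\in C^2(\R)\cap L^1(\R)$ is positive and $f''\ge-1$, then $\cG_1[f]\le\int_\R fg(f)\,dx$.
\end{lem}

\begin{proof}
The function $k=(f-1)_+$ is Lipschitz with compact support, and $|k(x)-k(y)|\le|f(x)-f(y)|$. It satisfies $k''\ge-1$, because $k+x^2/2$ is the maximum of two convex functions. By \eqref{eq:Lambda}, Lemma \ref{lem:Q} and Young's inequality,
\begin{align*}
\cG_1[f]&\le\int_{\{f\le1\}}f^{1/2}|f'|^{3/2}+\cQ_1[k]\le\int_{\{f\le1\}}f^{1/2}|f'|^{3/2}+2\int_{\{f>1\}}|f'|\\
&\le\int_{\{f\le1\}}\Big(\frac34f^{1/4}|f'|^2+\frac14f^{5/4}\Big)+\int_{\{f>1\}}\big(f^{-1/2}|f'|^2+f^{1/2}\big).
\end{align*}
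The terms containing $f'$ add up to $\int\beta'(f)|f'|^2$, where $\beta(s)=\frac35s^{5/4}$ for $s\le1$ and $\beta(s)=2\sqrt s-\frac75$ for $s>1$. By \eqref{eq:beta},
\[
\cG_1[f]\le\frac{17}{20}\int_{\{f\le1\}}f^{5/4}+\int_{\{f>1\}}\Big(3f^{1/2}-\frac75\Big)\le\int_\R fg(f).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:gap}
Let $\orho\in\mpr$ be regular, and let $\rho(t)=\cS_t\orho$. Then
\[
2\int_0^\infty\big(\cG_\eps[\rho(t)]\big)_+dt\le9\eps^2 .
\]
If $\orho$ has total variation at most $V$, then also
\[
2\int_0^t\big(\cG_\eps[\rho(s)]\big)_+ds\le2V\eps^3\big(1+\log_+(Vt/\eps^2)\big).
\]
\end{prop}

\begin{proof}
By \eqref{eq:AB}, Lemma \ref{lem:static} applies to $f(y)=3t\eps^{-2}\rho(\eps y,t)$. Let $Y$ be the quantile function of $\rho$, and set $\varphi(z,t)=3t\eps^{-2}\rho(Y(z,t),t)$. Then
\[
\cG_\eps[\rho(t)]=\eps\Big(\frac{\eps^2}{3t}\Big)^2\cG_1[f]\le\frac{\eps^2}{3t}\int_\R\rho\,g\Big(\frac{3t\rho}{\eps^2}\Big)dx=\frac{\eps^2}{3t}\int_0^1g(\varphi(z,t))\,dz .
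\]
Proposition \ref{prop:PME}(a), \eqref{eq:PME} and \eqref{eq:AB} give
\[
\frac{\partial_t\varphi}\varphi=\frac1t+\partial_{xx}\rho(Y,t)\ge\frac2{3t}.
\]
For each $z$ we may thus take $s=\varphi(z,t)$ as the variable of integration:
\[
\int_0^\infty\frac2{3t}\,g(\varphi)\,dt\le\int_0^\infty g(\varphi)\frac{\partial_t\varphi}\varphi\,dt\le\int_0^\infty g(s)\frac{ds}s=9 .
\]
Integration in $z$ proves the first claim.

In the $BV$ case, the $L^1$ contraction applied to translates gives $\|\partial_x\rho(s)\|_1\le V$. Hence $\|\rho(s)\|_\infty\le V/2$, and $\|\partial_x\rho(s)\|_\infty^2\le V/(3s)$ by Lemma \ref{lem:semiconvex}. Using $2\cQ_\eps[k]\le\eps^2\|k'\|_\infty\|k'\|_1$ and Lemma \ref{lem:Q}, we get
\[
2\cG_\eps[\rho(s)]\le\min\Big\{\eps^2V\sqrt{\frac V{3s}},\ \frac{4\eps^3V}{3s}\Big\}.
\]
Integrate the first bound for $s\le\eps^2/V$ and the second for larger $s$.
\end{proof}

\subsection{Proof of the error bound}

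\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $\orho$ is regular. Let $Y(\cdot,t)$ be the quantile function of $\rho(t)=\cS_t\orho$, and set $e(t)=\|X(\cdot,t)-Y(\cdot,t)\|_2$. By \eqref{eq:PMEbounds}, $e$ is continuous on $[0,+\infty)$ and locally Lipschitz on $(0,+\infty)$. By Proposition \ref{prop:PME}(a) and Lemma \ref{lem:dual},
\[
\frac12\frac d{dt}e^2=\langle\cV[X]+r+\partial_x\rho(Y,t),X-Y\rangle\le\cG_\eps[\rho(t)]+\|r\|_2\,e .
\]
Fix $T>0$ and set $M^2=e(0)^2+2\int_0^T(\cG_\eps[\rho(s)])_+ds$. Then $e(t)^2\le M^2+2\int_0^t\|r\|_2\,e\,ds$ on $[0,T]$. The square root of the right-hand side has derivative at most $\|r\|_2$, so $e(T)\le M+\int_0^T\|r\|_2\,ds$. Proposition \ref{prop:gap} and Lemma \ref{lem:residual} now give both claims.

For general $\orho$, apply this to $\orho\ast G_\delta$, where $G_\delta$ is the centred Gaussian of variance $\delta^2$. This datum is regular, $d_2(\orho\ast G_\delta,\orho)\le\delta$, and convolution does not increase the total variation. Let $\delta\searrow0$, using Proposition \ref{prop:PME}(b) and the lower semicontinuity of $d_2$.
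\end{proof}

\begin{cor}[Small interaction range limit]\label{cor:continuum}
For every $\orho\in\mptr$, the gradient flow solution of \eqref{eq:nonlocal} satisfies
\[
\sup_{t\ge0}d_2(\rho_\eps(t),\cS_t\orho)\le3\eps .
\]
If $\orho$ has a density with total variation at most $V$, the distance at time $t$ is also bounded by \eqref{eq:BV}.
\end{cor}

\begin{proof}
The function $X_{\orho}$ is an $L^2$ limit of continuous non-decreasing functions on $[0,1]$. So we can choose configurations with $d_2(\orho^N,\orho)\to0$. Add the bounds of Theorems \ref{thm:many} and \ref{thm:main}, and let $N\to+\infty$.
\end{proof}

\subsection{Optimality}

The worst-case error of the scheme is
\[
\mathrm{Err}(N,\eps,t)=\sup_{\overline x_0\le\dots\le\overline x_N}d_2\big(\rhoen(t),\cS_t\orho^N\big).
\]

\begin{thm}[Worst-case error]\label{thm:optimal}
There is an absolute constant $\kappa>0$ such that, for all $N\ge1$ and $\eps,t>0$,
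\[
\kappa\Big(\min\{\eps,t^{1/3}\}+\sqrt{\frac t{N\eps}}\Big)\le\mathrm{Err}(N,\eps,t)\le3\Big(\min\{\eps,t^{1/3}\}+\sqrt{\frac t{N\eps}}\Big).
\]
\end{thm}

\begin{proof}
For $t\ge\eps^3$, the upper bound follows from \eqref{eq:main}. For $t\le\eps^3$, \eqref{eq:speed} and \eqref{eq:PMEbounds} bound the error by $(\frac12+\sqrt3)t^{1/3}$. We turn to the lower bound.

\smallskip\noindent
\underline{Step 1 -- Reduction to one cluster:} Let $\mu_n(t)$ be the density of the scheme with $n$ cells and range $\eps$, started with all particles at the origin. We claim that, for $1\le n\le N$ and $\alpha=n/N$,
\begin{equation}\label{eq:cluster}
\mathrm{Err}(N,\eps,t)\ge\tfrac14\,d_1\big(\mu_n(\alpha t),B_{\alpha t}\big).
\end{equation}
Take $\overline x_i=L\lfloor i/(n+1)\rfloor$, and let $L\to+\infty$ with all other parameters fixed. There are $k=\lfloor\frac{N+1}{n+1}\rfloor$ complete clusters of $n+1$ particles, located at $jL$ for $0\le j<k$. Each gives an atom of $\orho^N$ of mass $\alpha$, and $k\alpha\ge\frac{(N+1)n}{2(n+1)N}\ge\frac14$.

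Up to time $t$, the cells joining two clusters have length at least $L-t/\eps^2$. So these cells and the other clusters contribute $o(1)$ to the velocities in the $j$-th cluster. The cells of that cluster contribute $\alpha$ times the vector field of the scheme with $n$ cells. This field is Lipschitz by \eqref{eq:lipschitz}, so Gr\"onwall's lemma gives $\rhoen(\cdot+jL,t)\to\alpha\mu_n(\alpha t)$ vaguely.

By Proposition \ref{prop:PME}(c), $(\cS_t\orho^N)(\cdot+jL)\ge\alpha B_{\alpha t}$. By \eqref{eq:PMEbounds} and Chebyshev's inequality, the mass of $\cS_t\orho^N$ within a fixed distance $R$ of $jL$ is at most
\[
\orho^N\big(\{|x-jL|\le R+\sqrt L\}\big)+\frac{3t^{2/3}}L=\alpha+o(1).
\]
Hence $(\cS_t\orho^N)(\cdot+jL)\to\alpha B_{\alpha t}$ vaguely.

Let $\phi$ be $1$-Lipschitz with compact support. For large $L$, the function $\sum_{0\le j<k}\phi(\cdot-jL)$ is also $1$-Lipschitz. Testing with it and using $d_2\ge d_1$ gives $\mathrm{Err}\ge k\alpha\int\phi\,(\mu_n(\alpha t)-B_{\alpha t})\,dx$. The supremum over $\phi$ yields \eqref{eq:cluster}.

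\smallskip\noindent
\underline{Step 2 -- The case $t\le N\eps^3$:} Here $\sqrt{t/(N\eps)}\le\min\{\eps,t^{1/3}\}$. Choose $n=\min\{N,\lfloor N\eps^3/t\rfloor\}$. Then $s=\alpha t$ satisfies $\frac12\min\{t,\eps^3\}\le s\le\eps^3$. We have $\int|x|\mu_n(s)\le\frac12s^{1/3}$ by \eqref{eq:speed}, while $\int|x|B_s=\frac38(9s/2)^{1/3}\ge\frac35s^{1/3}$. Thus $d_1(\mu_n(s),B_s)\ge s^{1/3}/10$, as required.

\smallskip\noindent
\underline{Step 3 -- The case $t\ge N\eps^3$:} Here $\sqrt{t/(N\eps)}\ge\eps$. Choose $n=1$, so that $s=\alpha t=t/N\ge\eps^3$. The density $\mu_1$ is uniform on a centred interval, whose length solves
\[
\dot\ell=\frac{1-e^{-\ell/\eps}}{\eps\ell}\ge\frac1{\eps(\eps+\ell)} .
\]
Hence $\ell(s)\ge\sqrt{2s/\eps}-\eps\ge(\sqrt2-1)\sqrt{t/(N\eps)}$. The family $(B_q)_{q>0}$ is invariant under dilations, so
\[
d_1(\mu_1(s),B_s)\ge\ell(s)\inf_{q>0}d_1\big(\mathbf 1_{[-1/2,1/2]},B_q\big).
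\]
The infimum is positive, because the distance is continuous and positive in $q$, with limits $\frac14$ at $0$ and $+\infty$ at infinity.
\end{proof}

\begin{rem}
The two terms in \eqref{eq:main} balance when $N\eps^3$ is of order $t$, which is the borderline scaling of \cite{DIS}. Thus $\inf_{\eps>0}\mathrm{Err}(N,\eps,t)$ is comparable to $(t/N)^{1/3}$. Theorem \ref{thm:optimal} concerns the worst configuration. For a fixed datum the error can be smaller, as \eqref{eq:BV} shows, and we do not determine the optimal rate in that case.
\end{rem}

\section{The scaling threshold and the regime of bounded \texorpdfstring{$N\eps$}{N epsilon}}\label{sec:threshold}

In this section we assume that
\begin{itemize}
\item[(H1)] $N\to+\infty$, possibly along a subsequence, and $\eps=\eps_N\to0$;
\item[(H2)] $\orho^N\to\orho$ narrowly, for some $\orho\in\mpr$.
\end{itemize}
No moment condition is imposed. We write $\lambda_N=N\eps_N$.

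\begin{thm}[Exact threshold]\label{thm:threshold}
Under (H1)--(H2), the following are equivalent:
\begin{itemize}
\item[(i)] $\lambda_N\to+\infty$;
\item[(ii)] $\rhoen(t)\to\cS_t\orho$ in $L^p(\R)$ for every $t>0$ and every $p\in[1,+\infty)$;
\item[(iii)] for some $T>0$, $\rhoen$ converges to $(\cS_t\orho)_{t>0}$ in $\mathcal D'(\R\times(0,T))$.
\end{itemize}
\end{thm}

The necessity of (i) follows from a description of the remaining regimes. For $r\ge0$, set
\[
\Phi_\lambda(r)=\frac12\int_0^r\coth\Big(\frac1{2\lambda q}\Big)dq\quad\text{if }\lambda>0,\qquad\Phi_0(r)=\frac r2 .
\]

\begin{thm}[Critical and subcritical limits]\label{thm:critical}
Assume (H1)--(H2) and $\lambda_N\to\lambda\in[0,+\infty)$. Then $\partial_s\eta=\partial_{xx}\Phi_\lambda(\eta)$ has a unique weak solution $\eta$ with datum $\orho$, and
\[
\eta^N(s):=\rhoen(\lambda_Ns)\to\eta(s)\quad\text{in }L^p(\R)
\]
for every $s>0$ and every $p\in[1,+\infty)$.
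\end{thm}

In the next two lemmas, all particle quantities are evaluated at $t=\lambda_Ns$. We set $P^N=\sum_{i=0}^{N-1}P_i\mathbf 1_{[x_i,x_{i+1})}$ and denote its total variation by $\mathrm{TV}(P^N)$.

\begin{lem}\label{lem:BV}
For all $s>0$,
\[
2\|P^N\|_\infty\le\mathrm{TV}(P^N)\le\frac2{\sqrt s},\qquad\|\eta^N-P^N\|_2^2\le\frac\eps{Ns},\qquad\|\eta^N\|_\infty\le\frac2{\sqrt s}+\frac\eps s .
\]
\end{lem}

\begin{proof}
We have $D\le1/(\lambda_Ns)$ and $\sum m_i\le2(N+1)\eps\le4\lambda_N$. By \eqref{eq:NN} and \eqref{eq:Dforms}, $\mathrm{TV}(P^N)=\sum m_i|v_i|\le(4\lambda_ND)^{1/2}$, which is the first claim. Since $\sinh2a_i\ge\ell_i/\eps$, \eqref{eq:Dforms} also gives $\sum\ell_i(R_i-P_i)^2\le\eps^2D$, which is the second. In particular $(R_i-P_i)^2\le\eps R_i/s$. Hence $R_i\le P_i+\frac12R_i+\frac\eps{2s}$, and the third claim follows.
\end{proof}

\begin{lem}[Approximate weak formulation]\label{lem:weakform}
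Assume (H1) and $\sup_N\lambda_N<+\infty$. Let $\phi\in C_c^\infty(\R)$ and $0<s_0<s_1$. Then, uniformly on $[s_0,s_1]$,
\[
\frac1N\sum_{i=0}^N\phi(x_i)=\int_\R\phi\,\eta^N dx+O(N^{-1}),\qquad
\frac d{ds}\frac1N\sum_{i=0}^N\phi(x_i)=\int_\R\Phi_{\lambda_N}(P^N)\phi''dx+O(N^{-1}).
\]
\end{lem}

\begin{proof}
The error in the first formula is at most $(\|\phi'\|_1+\|\phi\|_\infty)/N$. For the second, set $\omega_i=\eps v_i$ and $\omega_{-1}=\omega_{N+1}=0$. The derivative in question equals $\sum_{i=0}^N\phi'(x_i)\omega_i$. Below, $C$ denotes constants independent of $N$, $i$ and $s\in[s_0,s_1]$.

Let $\Theta(r)=\tanh\frac1{2\lambda_Nr}$, with $\Theta(0)=1$. Then $\tau_i=\Theta(R_i)$ for $-1\le i\le N$, and $\Phi_{\lambda_N}'=1/(2\Theta)$. With $a=1/(2\lambda_Nr)$, we have $|\Theta'(r)|=2\lambda_Na^2/\cosh^2a\le C$. By Lemma \ref{lem:BV}, all $R_i$ and $P_i$ lie in a fixed bounded interval. On this interval $\Theta\ge1/C$, and so $\sinh2a_i\ge\tau_i\ge1/C$.

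By \eqref{eq:NN} and the mean value theorem, there is $\xi_i$ between $P_{i-1}$ and $P_i$ such that
\begin{equation}\label{eq:mvt}
\Phi_{\lambda_N}(P_{i-1})-\Phi_{\lambda_N}(P_i)-\omega_i=\frac{\Theta(R_{i-1})+\Theta(R_i)-2\Theta(\xi_i)}{2\Theta(\xi_i)}\,\omega_i .
\end{equation}
We have $|P_{i-1}-P_i|\le2|\omega_i|$ by \eqref{eq:NN}, and $|R_j-P_j|\le C(|\omega_j|+|\omega_{j+1}|)$ by the definition of $P_j$. Hence \eqref{eq:mvt} is at most $C(\omega_{i-1}^2+\omega_i^2+\omega_{i+1}^2)$ in absolute value. These errors add up to $O(N^{-1})$, because
\[
\sum_i\omega_i^2\le C\eps\sum_im_iv_i^2\le C\eps D\le\frac CN .
\]
Finally, summation by parts gives
\[
\sum_{i=0}^N\phi'(x_i)\big(\Phi_{\lambda_N}(P_{i-1})-\Phi_{\lambda_N}(P_i)\big)=\int_\R\Phi_{\lambda_N}(P^N)\phi''\,dx .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Theorem \ref{thm:main} with datum $\orho^N$, together with \eqref{eq:PMEbounds}, gives
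\begin{equation}\label{eq:trace}
d_2(\eta^N(s),\orho^N)\le3\eps_N+\sqrt{2s}+\sqrt3\,(\lambda_Ns)^{1/3}.
\end{equation}
By (H2), the measures $\eta^N(s)$ are therefore tight, uniformly for bounded $s$. By Lemmas \ref{lem:BV} and \ref{lem:weakform}, on $[s_0,s_1]$ the functions $s\mapsto\int\phi\,\eta^N$ are equi-Lipschitz up to an error $O(N^{-1})$. A diagonal argument shows that every subsequence has a further subsequence along which $\eta^N(s)\to\eta(s)$ narrowly for all $s>0$, with $\eta$ narrowly continuous.

Fix $s>0$. By Lemma \ref{lem:BV}, $P^N(s)$ is relatively compact in $L^1_{\mathrm{loc}}$, and $\eta^N(s)-P^N(s)\to0$ in $L^2$. So both sequences converge to $\eta(s)$ in $L^1_{\mathrm{loc}}$, and $\eta(s)\le s^{-1/2}$. Tightness and the $L^\infty$ bound give $\eta^N(s)\to\eta(s)$ in $L^p(\R)$ for $p<+\infty$.

Since $\Phi_{\lambda_N}\to\Phi_\lambda$ locally uniformly, we can pass to the limit in Lemma \ref{lem:weakform} by dominated convergence. Thus $\eta$ solves the equation in the sense of distributions. By \eqref{eq:trace} and lower semicontinuity, $d_2(\eta(s),\orho)\le\sqrt{2s}+\sqrt3(\lambda s)^{1/3}$, so $\eta$ is a weak solution. It is unique by Lemma \ref{lem:unique}, and hence the whole sequence converges.
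\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Write $\rho(t)=\cS_t\orho$.

\smallskip\noindent
\underline{(i) implies (ii):} Theorem \ref{thm:main} gives $d_2(\rhoen(t),\cS_t\orho^N)\to0$. By Proposition \ref{prop:PME}(b), $\rhoen(t)\to\rho(t)$ narrowly. By Corollary \ref{cor:smoothing}, $u(t)$ is bounded in $H^1(\R)$ and $\rhoen(t)-u(t)\to0$ in $L^2(\R)$, so the convergence holds in $L^2_{\mathrm{loc}}$. By tightness it holds in $L^1(\R)$. The $L^\infty$ bound of Corollary \ref{cor:smoothing} then gives all $p<+\infty$.

\smallskip\noindent
\underline{(ii) implies (iii):} Take $p=1$ and use dominated convergence in time.

\smallskip\noindent
\underline{(iii) implies (i):} Suppose that $\lambda_N\to\lambda<+\infty$ along a subsequence. If $\lambda=0$, Lemma \ref{lem:BV} with $s=t/\lambda_N$ gives $\|\rhoen(t)\|_\infty\to0$ locally uniformly in $t>0$. This contradicts (iii).

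If $\lambda>0$, Theorem \ref{thm:critical} shows that $\rhoen$ converges to $\eta(x,t/\lambda)$ in the sense of distributions. So $\rho$ solves both \eqref{eq:PME} and $\partial_t\rho=\lambda^{-1}\partial_{xx}\Phi_\lambda(\rho)$ on $\R\times(0,T)$. For a.e.\ $t\in(0,T)$, the function $\lambda^{-1}\Phi_\lambda(\rho(t))-\frac12\rho(t)^2$ is then affine and integrable, hence zero. But $\coth a>1/a$ gives $\lambda^{-1}\Phi_\lambda(r)>r^2/2$ for all $r>0$. Thus $\rho(t)=0$, a contradiction.
\end{proof}

\begin{rem}
Let $\orho$ be bounded, and atomise it as in \cite[Section 4.1]{DIS}. Then (H2) holds and $\rhoen$ is uniformly bounded, by \cite[Lemmas 4.1 and 4.2, Corollary 3.1]{DIS}. So (ii) gives convergence in $L^p(\R\times(0,T))$ for all $p<+\infty$, as in \cite[Theorem 5.1]{DIS}, under the sole condition $N\eps_N\to+\infty$.

The endpoint $p=+\infty$, which is listed in that statement, fails in general. For $\orho=\mathbf 1_{[0,1]}$, the jump of $\rhoen(t)$ at $x_N(t)$ tends to $1$ as $t\searrow0$, while $\cS_t\orho$ is continuous. The error in $L^\infty(\R\times(0,T))$ is therefore at least $1/2$.
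\end{rem}

\appendix

\section{Proofs of the preliminary results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
This is the classical $H^{-1}$ argument. Let $\rho_1,\rho_2$ be weak solutions with the same datum and distribution functions $F_1,F_2$. Locally uniformly in $t>0$, $\Phi(\rho_j)$ is bounded in $L^1\cap L^\infty$. We test the equation with primitives of test functions, cut off at infinity, and obtain $\partial_tF_j=\partial_x\Phi(\rho_j)$.

Set $H=F_1-F_2$. As $|H|\le1$,
\[
\|H(t)\|_2^2\le d_1(\rho_1(t),\rho_2(t))\le d_2(\rho_1(t),\orho)+d_2(\rho_2(t),\orho)\to0\qquad\text{as }t\searrow0 .
\]
Locally in $t>0$, $\partial_tH$ is bounded in $H^{-1}(\R)$ and $\partial_xH$ is bounded in $L^2(\R)$. Hence $H$ is locally bounded in $H^1(\R)$, and
\[
\frac12\frac d{dt}\|H\|_2^2=-\int_\R\big(\Phi(\rho_1)-\Phi(\rho_2)\big)(\rho_1-\rho_2)\,dx\le0 .
\]
Therefore $H=0$.
\end{proof}

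\begin{proof}[Proof of Proposition \ref{prop:PME}]
Let $\orho$ be regular. The first two bounds in \eqref{eq:PMEbounds} follow from \eqref{eq:AB}, from \eqref{eq:beta} with $\beta(s)=s$, and from \eqref{eq:GN}. By Lemma \ref{lem:semiconvex}, the flux $\rho\,\partial_x\rho$ vanishes at infinity and is bounded for $t$ away from zero. So the distribution function satisfies $\partial_tF=\rho\,\partial_x\rho$, and differentiating $F(Y(z,t),t)=z$ gives (a). In particular, $\|\partial_tY\|_2^2=\int\rho|\partial_x\rho|^2\le\frac13t^{-4/3}$. This gives the third bound for $s>0$, and lower semicontinuity gives it for $s=0$.

Now let $\rho_n$ be any weak solutions which satisfy \eqref{eq:PMEbounds} and whose data converge narrowly to some $\orho\in\mpr$. By the third bound, they are tight and equicontinuous on bounded time intervals. Along a subsequence they converge narrowly for every $t$. By the first two bounds, they also converge locally uniformly in $x$ for every $t>0$. The limit satisfies \eqref{eq:PMEbounds} and is a weak solution with datum $\orho$, which is unique by Lemma \ref{lem:unique}. Applied to the regular data $\orho\ast G_{1/n}$, this proves existence and \eqref{eq:PMEbounds}. Applied to a general sequence, it proves (b).

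One checks directly that $B_t$ is a weak solution with datum $\delta_0$. If $\rho$ solves \eqref{eq:PME}, so does $\alpha\rho(x-y,\alpha t)$. Hence $\orho\ge\alpha\delta_y$ implies $\cS_t(\orho\ast G_\delta)\ge\alpha(\cS_{\alpha t}G_\delta)(\cdot-y)$, by comparison for regular data. Letting $\delta\searrow0$ gives (c).
\end{proof}

\end{document}
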